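\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Tu}{T_\Omega}
\newcommand{\Dt}{\Delta}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Hardy-type inequalities and Bergman projections in tubes over
symmetric cones: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\'ekoll\'e, Bonami, Garrig\'os,
Ricci and Sehba: in a tube over a symmetric cone, and for $p\geq2$, the
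weighted Bergman projection is $L^p$-bounded exactly when the Box
operator satisfies a Hardy inequality. The argument is the maximum
principle in a strip, applied to the complex powers of the Box operator.
It requires no previously known $L^p$ estimate for Bergman projections,
no Schur test and no discussion of critical exponents.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be an irreducible symmetric cone, with rank $r$ and
determinant $\Dt$, and let $\Tu=\R^n+i\Om$ be the tube over it. The
reader may keep in mind the positive definite $r\times r$ matrices with
their usual determinant; our notation is that of \cite{FK}. For
$\nu>\frac nr-1$ we put
\[
dV_\nu(x+iy)=\Dt^{\nu-\frac nr}(y)\,dx\,dy,\qquad
L^p_\nu=L^p(\Tu,dV_\nu).
\]
The holomorphic functions in $L^p_\nu$ form the Bergman space $A^p_\nu$,
and the \emph{Bergman projection} $P_\nu$ is the orthogonal projection of
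$L^2_\nu$ onto $A^2_\nu$.

To decide for which $p$ this projection is bounded in $L^p_\nu$ is a hard
problem. Partial ranges were found in \cite{BBPR,BBG,BBGR}, and the
complete answer in rank 2 depends on the decoupling theorem of Bourgain
and Demeter (see \cite{BN}). The problem can be restated in terms of the
Box operator $\Box=\Dt(\frac1i\frac{\partial}{\partial z})$, which
multiplies $e^{i(z|\xi)}$ by $\Dt(\xi)$. This is the content of the
following theorem of B\'ekoll\'e, Bonami, Garrig\'os, Ricci and Sehba
\cite[Theorem 1.3]{BBGRS}, and our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Let $\nu>\frac nr-1$ and $2\leq p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $P_\nu$ extends from $L^2_\nu\cap L^p_\nu$ to a bounded
operator on $L^p_\nu$.
\item[(b)] (Hardy inequality.) There is $A>0$ such that every
$F\in A^p_\nu$ satisfies
\begin{equation}\label{hardy}
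\int_{\Tu}|F(z)|^p\,dV_\nu(z)\,\leq\,
A^p\int_{\Tu}\bigl|\Dt(\im z)\,\Box F(z)\bigr|^p\,dV_\nu(z).
\end{equation}
\end{itemize}
\end{theorem}

A weaker statement appeared earlier in \cite{B}. Calzi and Peloso later
obtained equivalences of this kind in homogeneous Siegel domains, within
a theory of Besov spaces of boundary values; see \cite[Chapter 5]{CP1}
and the account in the introduction of \cite{CP2}.

The main implication is (b)$\Rightarrow$(a). In \cite{BBGRS} it is proved
in three steps, each relying on an earlier result. First, exponents
$p>(\nu+\frac{2n}r-1)/(\frac nr-1)$ are ruled out by an explicit solution
of $\Box F=0$, using the sharp integrability range of the powers of
$\Dt$. Secondly, for the remaining $p$, one passes from $\Box$ to a high
power $\Box^m$ in \eqref{hardy}. This step uses the boundedness of
another Bergman projection, $P_{\nu+p}$ in $L^p_{\nu+p}$, which comes
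from the main theorems of \cite{BBPR,BBG}. Finally, $\Box^mP_\nu f$ is
estimated by means of the boundedness criterion for positive Bergman-type
operators in \cite{Se}.

We keep the idea of comparing $P_\nu f$ with a derivative of high order,
but we need none of these three results. Consider the analytic family
\[
T_s=\Dt^s(\im\cdot)\,\Box^sP_\nu,\qquad
0\leq\re s\leq\kappa:=\nu+\tfrac nr .
\]
If Hardy's inequality is applied to all the functions $\Box^{it}P_\nu f$,
$t\in\R$, it bounds the norm of $T_sf$ on the left edge of this strip by
its norm on the \emph{interior} line $\re s=1$. After multiplication by a
scalar factor, the norm therefore cannot be maximal on the left edge, and
by the maximum principle it is maximal on the right one. There $T_s$ is
bounded in $L^2_\nu$ by Plancherel's formula. It is also bounded in
$L^\infty$, because $\kappa$ is chosen so that its kernel has the size of
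the square of the normalized Bergman kernel.

The method of analytic families is Stein's \cite{St}. Bergman-type
operators with a complex parameter go back to Forelli and Rudin
\cite{FR}, and the use of imaginary powers to compare the powers of an
operator is classical (see \cite[\S1.15.3]{Tr}). For real $s$, $T_s$ is a
multiple of the operator $T_{\nu,s}$ of \cite{BBGRS}. What we believe to
be new is the use of \eqref{hardy} in place of the missing estimate on
one edge of the strip. For the easier implication (a)$\Rightarrow$(b) we
follow the idea of \cite{BBGRS}, but need their reproducing formula only
in $A^2_\nu$.

Section 2 lists the textbook facts about cones that we take for granted
and proves three short lemmas. Theorem \ref{main} is proved in section 3.

\section{Bergman kernels and complex powers of the Box operator}

From now on $\nu>\frac nr-1$ is fixed and $\kappa=\nu+\frac nr$. Since
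$n\geq r$, we have $\kappa>1$. We write $\|\cdot\|_p$ for the norm of
$L^p_\nu$, $\langle\cdot,\cdot\rangle_\mu$ for the inner product of
$L^2_\mu$, and $\Dt\Box F$ for the function $\Dt(\im z)\Box F(z)$. The
letters $c,C$ stand for positive constants depending only on $\Om$, $\nu$
and $p$.

\subsection{Background on cones}

We regard $\R^n$ as a Euclidean Jordan algebra with unit $\be$ and inner
product $(x|\xi)=\operatorname{tr}(x\xi)$, extended bilinearly to $\C^n$.
We shall use the following three facts from \cite{FK}.

\medskip\noindent
\emph{Homogeneity and spectral theorem} \cite[Chapters I and III]{FK}.
The identity component $G$ of the linear automorphism group of $\Om$ is
transitive on $\Om$ and closed under adjoints, and
$\Dt(gx)=(\operatorname{Det}g)^{r/n}\Dt(x)$ for $g\in G$. Hence the
measure $d^*y=\Dt^{-n/r}(y)\,dy$ is $G$-invariant, and
\begin{equation}\label{inv}
\Dt(gx)=\Dt(g\be)\Dt(x),\qquad
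\Box(F\circ g)=\Dt(g\be)\,(\Box F)\circ g .
\end{equation}
Each $x\in\R^n$ has real eigenvalues $\lambda_1,\dots,\lambda_r$, which
are all positive exactly when $x\in\Om$, and
$\Dt(\be+\zeta x)=\prod_j(1+\zeta\lambda_j)$ for $\zeta\in\C$.

\medskip\noindent
\emph{The Gamma integral} \cite[\S VII.1]{FK}. For
$\re\alpha>\frac nr-1$ and $z\in\Tu$,
\begin{equation}\label{gamma}
\int_\Om e^{i(z|\xi)}\Dt^{\alpha-\frac nr}(\xi)\,d\xi
=\Gamma_\Om(\alpha)\,\Dt^{-\alpha}(z/i),
\end{equation}
with absolute convergence. Powers are defined by the branch of
$\log\Dt(z/i)$ which is real on $i\Om$. Taking $z=i\be$, one sees that
$\Gamma_\Om$ is holomorphic and that
$|\Gamma_\Om(\alpha)|\leq\Gamma_\Om(\re\alpha)$.

\medskip\noindent
\emph{The Paley--Wiener theorem} \cite[\S XIII.1]{FK}. For
$\mu>\frac nr-1$, the transform
$\cL\varphi(z)=\int_\Om e^{i(z|\xi)}\varphi(\xi)\,d\xi$ maps
$L^2(\Om,\Dt^{-\mu}d\xi)$ onto $A^2_\mu$, and for a constant $a_\mu>0$,
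\begin{equation}\label{PW}
\langle\cL\varphi,\cL\psi\rangle_\mu
=a_\mu\int_\Om\varphi\,\overline\psi\,\Dt^{-\mu}\,d\xi .
\end{equation}

\medskip
For $z,w\in\Tu$ put $D(z,w)=\Dt((z-\bar w)/i)$, so that
$|D(z,w)|=|D(w,z)|$. The spectral theorem gives
\begin{equation}\label{D}
|D(z,w)|\geq\max\{\Dt(\im z),\Dt(\im w)\},\qquad
|\arg D(z,w)|\leq b:=\tfrac{r\pi}2 .
\end{equation}
Indeed, if $y=g\be$ and $g^{-1}x$ has eigenvalues $\lambda_j$, then
$\Dt(y+\zeta x)=\Dt(y)\prod_j(1+\zeta\lambda_j)$. Letting $\zeta$ run
along the segment from $0$ to $-i$, we get $|\Dt(y-ix)|\geq\Dt(y)$ and
$|\arg\Dt(y-ix)|\leq b$. Taking $\zeta=1$, we get $\Dt(y+x)\geq\Dt(y)$
when $x\in\Om$. These inequalities imply \eqref{D}.

\subsection{The operators $T_s$}

Let $s=\sigma+it$ with $\sigma\geq0$. For $F=\cL\varphi\in A^2_\nu$
define $\Box^sF=\cL(\Dt^s\varphi)$. This function belongs to
$A^2_{\nu+2\sigma}$, and differentiation under the integral gives
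$\Box(\Box^sF)=\Box^{s+1}F$. We set
\[
T_sf(z)=\Dt^s(\im z)\,\Box^sP_\nu f(z),\qquad f\in L^2_\nu .
\]
Then $T_0=P_\nu$, and by \eqref{PW},
\begin{equation}\label{L2}
\|T_sf\|_2^2=\frac{a_{\nu+2\sigma}}{a_\nu}\,\|P_\nu f\|_2^2
\leq\frac{a_{\nu+2\sigma}}{a_\nu}\,\|f\|_2^2 .
\end{equation}
The usual computation of the Bergman kernel also gives the kernel of
$T_s$.

\begin{lemma}\label{kernel}
For $f\in L^2_\nu$ and $z\in\Tu$ we have
$T_sf(z)=\int_{\Tu}K_s(z,w)f(w)\,dV_\nu(w)$, where
\[
K_s(z,w)=a_\nu^{-1}\,\Gamma_\Om(\kappa+s)\,
\Dt^s(\im z)\,D(z,w)^{-\kappa-s}.
\]
Moreover,
\begin{equation}\label{square}
\int_{\Tu}|D(z,w)|^{-2\kappa}\,dV_\nu(w)=c\,\Dt^{-\kappa}(\im z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(\xi)=e^{-i(\bar z|\xi)}\Dt^{\nu+\bar s}(\xi)$. By
\eqref{gamma}, $\psi\in L^2(\Om,\Dt^{-\nu}d\xi)$ and
$\overline{\cL\psi(w)}=\Gamma_\Om(\kappa+s)D(z,w)^{-\kappa-s}$. Write
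$P_\nu f=\cL\varphi$. Since $\cL\psi\in A^2_\nu$,
\[
a_\nu\,\Box^sP_\nu f(z)
=a_\nu\int_\Om\varphi\,\overline\psi\,\Dt^{-\nu}\,d\xi
=\langle P_\nu f,\cL\psi\rangle_\nu=\langle f,\cL\psi\rangle_\nu ,
\]
which is the first assertion. With $s=0$ and $f=\cL\psi$ it becomes
\eqref{square}.
\end{proof}

The next lemma contains the estimate on the right edge of the strip
$S=\{0\leq\re s\leq\kappa\}$, together with the qualitative bound needed
to apply the maximum principle.

\begin{lemma}\label{bounds}
Let $2\leq p<\infty$ and $f\in C_c(\Tu)$.
\begin{itemize}
\item[(i)] $\|T_{\kappa+it}f\|_p\leq C\,e^{b|t|}\,\|f\|_p$ for all
$t\in\R$.
\item[(ii)] There is $h\in L^p_\nu$, depending on $f$, such that
$|T_sf|\leq e^{b|t|}\,h$ for all $s=\sigma+it\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Gamma_\Om(\kappa+s)$ is bounded in $S$, so the bound for
$\arg D$ gives
\begin{equation}\label{Ks}
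|K_s(z,w)|\leq C\,e^{b|t|}\,\Dt^\sigma(\im z)\,|D(z,w)|^{-\kappa-\sigma},
\qquad s\in S.
\end{equation}

(i) By \eqref{Ks} and \eqref{square},
$\int|K_{\kappa+it}(z,w)|\,dV_\nu(w)\leq Ce^{b|t|}$ for every $z$. The
integral operator with kernel $K_{\kappa+it}$ thus has norm at most
$Ce^{b|t|}$ in $L^\infty$. By \eqref{L2} it has norm at most $C$ in
$L^2_\nu$, and the Riesz--Thorin theorem gives (i).

(ii) By \eqref{Ks} and $\Dt(\im z)\leq|D(z,w)|$, the inequality holds
with
\[
h(z)=C\int_{\Tu}|D(z,w)|^{-\kappa}\,|f(w)|\,dV_\nu(w).
\]
For $w$ in the support of $f$, the functions $|D(\cdot,w)|^{-\kappa}$ are
uniformly bounded in $L^\infty$ by \eqref{D}, and in $L^2_\nu$ by
\eqref{square}. Minkowski's inequality yields
$h\in L^2_\nu\cap L^\infty\subset L^p_\nu$.
\end{proof}

\subsection{A Cauchy estimate}

The reverse of Hardy's inequality is elementary and well known (see
\cite{BBPR}). We use it only to pass to a limit in (a)$\Rightarrow$(b),
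and include a proof for completeness.

\begin{lemma}\label{cauchy}
If $1\leq p<\infty$ and $F\in A^p_\nu$, then
$\|\Dt\Box F\|_p\leq C\|F\|_p$.
\end{lemma}

\begin{proof}
For $y\in\Om$ let $Q_y=\{v\in\Om: 2v-y\in\Om,\ 2y-v\in\Om\}$. Then
$Q_\be$ is a relatively compact neighbourhood of $\be$ in $\Om$, and
$Q_{g\be}=gQ_\be$ for $g\in G$. We claim that
\[
\Dt^{\nu+p}(y)\int_{\R^n}|\Box F(x+iy)|^p\,dx\leq
C\int_{Q_y}\Dt^\nu(v)\int_{\R^n}|F(x+iv)|^p\,dx\,d^*v .
\]
For $y=\be$ this follows by integrating in $x$ the Cauchy estimate
\[
|\Box F(x+i\be)|^p\leq C\int_{Q_\be}\int_{|u|<1}|F(x+u+iv)|^p\,du\,dv .
\]
For $y=g\be$, apply this case to $F\circ g$ and use \eqref{inv}. Now
integrate the claim with respect to $d^*y$. Since $v\in Q_y$ is
equivalent to $y\in Q_v$, and all the sets $Q_v$ have the same finite
invariant measure, Fubini's theorem gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

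\begin{proof}[Proof that (a) implies (b)]
Let $F=\cL\varphi$ and $H=\cL\psi$ belong to $A^2_\nu$. Then
$\Dt\Box F=T_1F\in L^2_\nu$. Plancherel's formula in $x$, followed by
\eqref{gamma} in $y$ and by \eqref{PW}, gives
\begin{align*}
\langle\Dt\Box F,H\rangle_\nu
&=(2\pi)^n\int_\Om\Dt(\xi)\varphi(\xi)\overline{\psi(\xi)}
\int_\Om e^{-2(y|\xi)}\Dt^{\nu+1-\frac nr}(y)\,dy\,d\xi\\
&=c\,\langle F,H\rangle_\nu .
\end{align*}
The double integral converges absolutely, because
$\varphi\overline\psi\Dt^{-\nu}$ is integrable. Therefore
\begin{equation}\label{repr}
P_\nu(\Dt\Box F)=c\,F,\qquad F\in A^2_\nu .
\end{equation}
By (a), this proves \eqref{hardy} for $F\in A^2_\nu\cap A^p_\nu$.

For a general $F\in A^p_\nu$ consider $F_\eps=m_\eps F$, where
$m_\eps(z)=D(\eps z,i\be)^{-\kappa}$. We have $|m_\eps|\leq1$ by
\eqref{D}, and $m_\eps\to1$ pointwise as $\eps\to0^+$. Being a multiple
of $D(\cdot,i\be/\eps)^{-\kappa}$, the function $m_\eps$ lies in
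$L^2_\nu$ by \eqref{square}, hence in $L^q_\nu$ for all
$2\leq q\leq\infty$. Since $p\geq2$, H\"older's inequality shows that
$F_\eps\in A^2_\nu\cap A^p_\nu$, so $F_\eps$ satisfies \eqref{hardy}.
Finally, $F_\eps\to F$ in $L^p_\nu$ by dominated convergence, and then
$\Dt\Box F_\eps\to\Dt\Box F$ in $L^p_\nu$ by Lemma \ref{cauchy}. Thus $F$
satisfies \eqref{hardy}.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Fix $f\in C_c(\Tu)$. For $t\in\R$, the holomorphic function
$F=\Box^{it}P_\nu f$ satisfies
\[
|F|=|T_{it}f|,\qquad |\Dt\Box F|=|T_{1+it}f|,
\]
and it belongs to $A^p_\nu$ by Lemma \ref{bounds}(ii). Hardy's inequality
for this function reads
\begin{equation}\label{shift}
\|T_{it}f\|_p\leq A\,\|T_{1+it}f\|_p,\qquad t\in\R .
\end{equation}
Now define
\[
u(s)=\int_{\Tu}\bigl|e^{s^2}A^s\,T_sf(z)\bigr|^p\,dV_\nu(z),
\qquad s\in S .
\]
For each $z$, Lemma \ref{kernel} shows that $T_sf(z)$ is continuous in
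$s\in S$ and holomorphic in the interior, so the integrand is subharmonic
in $s$. By Lemma \ref{bounds}(ii), it is at most a constant multiple of
$e^{p(b|t|-t^2)}h(z)^p$. Hence $u$ is continuous on $S$ (by dominated
convergence), is subharmonic in the interior (by Fubini's theorem), and
tends to $0$ at infinity. By the maximum principle, $u$ attains its
maximum over $S$ at a boundary point.

Since $\kappa>1$, the points $1+it$ lie in $S$, and \eqref{shift} says
precisely that
\[
u(it)\leq e^{-p}\,u(1+it),\qquad t\in\R .
\]
So, unless $u\equiv0$, the maximum is not attained on the line $\re s=0$.
In either case it is attained on the line $\re s=\kappa$, and Lemma
\ref{bounds}(i) gives
\[
\|P_\nu f\|_p=u(0)^{1/p}
\leq\sup_{t\in\R}\,e^{\kappa^2-t^2}A^\kappa\,\|T_{\kappa+it}f\|_p
\leq C\,A^\kappa\,\|f\|_p .
\]
Any $f\in L^2_\nu\cap L^p_\nu$ can be approximated in both norms at once
by functions in $C_c(\Tu)$, so the same inequality holds for it. This
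proves (a).
\end{proof}

\begin{remark}
If $A$ is the best constant in \eqref{hardy}, the two proofs give
\[
c\,A\,\leq\,\|P_\nu\|_{L^p_\nu\to L^p_\nu}\,\leq\,C\,A^{\nu+\frac nr}.
\]
The argument of \cite{BBGRS} yields instead an upper bound linear in $A$,
with a constant that involves the norm of $P_{\nu+p}$ in $L^p_{\nu+p}$.
\end{remark}

\end{document}
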